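\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\def\cH{{\mathcal H}}
\def\EG{{\rm EG}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{const}[thm]{Construction}

\begin{document}

\title{Long Berge cycles: the case $k=r+3$ and $2$-connected hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $r\geq 3$ and $n\geq r+3$ we find the largest size of an $n$-vertex $r$-uniform hypergraph without Berge cycles of length at least $r+3$, and we describe the extremal hypergraphs. This proves a conjecture of F\"uredi, Kostochka and Luo, and makes their Erd\H{o}s--Gallai type theorem exact for every $n$ throughout its range $k\geq r+3$.

The same method shows that for $5\leq k\leq 2r$, a $2$-connected $n$-vertex $r$-uniform hypergraph without Berge cycles of length at least $k$ has at most
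\[ \left\lfloor \frac{k-1}{2}\right\rfloor \frac{n}{r-1}+O_{k,r}(1) \]
edges. The coefficient of $n$ is best possible. For odd $k\leq 2r-3$ and large $n$ we also find the best additive constant.
\end{abstract}

\section{Definitions, incidence graphs}

An {\em $r$-graph} $\cH$ is a set of $r$-element subsets, called edges, of a vertex set $V(\cH)$. In particular it has no multiple edges. Its number of edges is $|\cH|$. Throughout the paper $r\geq 3$.

\begin{definition}
A {\bf Berge cycle} of length $\ell\geq2$ is a cyclic sequence $v_1,e_1,\dots,v_\ell,e_\ell$ of distinct vertices and distinct edges in which each edge contains the two vertices next to it. The $v_i$ are its {\bf base vertices}.
\end{definition}

We write $\EG_r(n,k)$ for the largest size of an $n$-vertex $r$-graph all of whose Berge cycles are shorter than $k$.

\begin{definition}
The {\bf incidence graph} $I(\cH)$ is the bipartite graph with classes $V(\cH)$ and $\cH$ in which $v$ is adjacent to $e$ when $v\in e$. We call $\cH$ {\bf $2$-connected} if $I(\cH)$ is $2$-connected.
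\end{definition}

Berge cycles of length $\ell$ correspond to cycles of length $2\ell$ in $I(\cH)$, so we mostly work with bipartite graphs. Their vertices will be called {\em nodes}. The nodes of one class are {\em points} and those of the other are {\em lines}; in $I(\cH)$ the points are the vertices of $\cH$. The neighborhood of a node or of a set of nodes is denoted by $N(\cdot)$. The length $|P|$ of a path $P$ is its number of edges. A {\em block} is a bridge or a maximal $2$-connected subgraph.

\section{Background}

By a theorem of Erd\H{o}s and Gallai~\cite{EG}, an $n$-vertex graph whose cycles are all shorter than $k$ has at most $(k-1)(n-1)/2$ edges. Our starting point is the following version for $r$-graphs.

\begin{thm}[F\"uredi, Kostochka and Luo~\cite{FKL1}]\label{old1}
If $k\geq r+3$, then $\EG_r(n,k)\leq \frac{n-1}{k-2}\binom{k-1}{r}$.
\end{thm}

This bound is attained only when $k-2$ divides $n-1$. For general $n$, write $n-1=p(k-2)+q$ with $0\leq q\leq k-3$, and put
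\begin{equation}\label{fr}
f_r(n,k):=p\binom{k-1}{r}+\begin{cases} q&\text{if } q\leq r-1,\\ \binom{q+1}{r}&\text{if } q\geq r.\end{cases}
\end{equation}

\begin{thm}[F\"uredi, Kostochka and Luo~\cite{FKL2}]\label{old2}
If $n\geq k\geq r+4$, then $\EG_r(n,k)=f_r(n,k)$.
\end{thm}

The same paper lists the extremal $r$-graphs and conjectures that these results extend to $k=r+3$. Its proof passes to a graph of representative pairs, and as explained there, this reduction loses too much when $k=r+3$. For $k\in\{r+1,r+2\}$ the analogue of Theorem~\ref{old1} is due to Ergemlidze, Gy\H{o}ri, Methuku, Salia, Tompkins and Zamora~\cite{EGMSTZ}. For $k\leq r$ see Kostochka and Luo~\cite{KL} and Gy\H{o}ri, Lemons, Salia and Zamora~\cite{GLSZ}.

Kopylov~\cite{Kopy} sharpened the Erd\H{o}s--Gallai theorem for $2$-connected graphs. The following counterpart was proved for $k\geq 4r$ in~\cite{FKL3} and recently extended.

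\begin{thm}[Zhao, Gerbner and Zhou~\cite{ZGZ}]\label{old3}
Let $k\geq 2r+2$, $t=\lfloor (k-1)/2\rfloor$, and let $n$ be sufficiently large. A $2$-connected $n$-vertex $r$-graph without Berge cycles of length at least $k$ has at most $\binom{k-t}{r}+(n-k+t)\binom{t}{r-1}$ edges.
\end{thm}

This is sharp, and the authors of~\cite{ZGZ} ask what happens for smaller $k$. For $4\leq k\leq r-1$, Kostochka and Luo~\cite{KL} gave the upper bound
\begin{equation}\label{KLbound}
\max\Big\{k-1,\ \frac{k}{2r-k+2}(n-1)\Big\}.
\end{equation}
The corresponding questions for Berge paths are better understood; see Cheng, Gerbner, Hama Karim, Miao and Zhou~\cite{CGHMZ} and Li and Luo~\cite{LL}.

\section{Main results: the exact bound and the $2$-connected bound}

We first recall the examples from~\cite{FKL2} in the case $k=r+3$. A {\em clique forest} is an $r$-graph, possibly with isolated vertices, that is the union of complete $r$-graphs on sets $V_1,V_2,\dots$ with $|V_i\cap(V_1\cup\dots\cup V_{i-1})|\leq 1$ for all $i$.

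\begin{const}\label{con1}
Let $n-1=p(r+1)+q$, where $p\geq1$ and $0\leq q\leq r$.

If $q=r$, take an $n$-vertex clique forest with $p$ cliques of order $r+2$ and one of order $r+1$.

If $q<r$, take an $n$-vertex clique forest with $p$ cliques of order $r+2$. It has $q+1$ components. Make it connected by adding $q$ edges of the form $U\cup U'$, where each of $U$ and $U'$ is a single vertex or a nonempty subset of a clique.
\end{const}

Such edges can always be found: make the union of the cliques connected, and join each remaining vertex to $r-1$ vertices of a clique. The added edges link the components in a tree, so no Berge cycle has base vertices in two components. It follows that consecutive base vertices lie in a common clique, and hence all of them lie in one clique. Thus these $r$-graphs have $f_r(n,r+3)$ edges and no Berge cycle longer than $r+2$.

\begin{thm}\label{main1}
Let $r\geq3$ and $n\geq r+3$. Then $\EG_r(n,r+3)=f_r(n,r+3)$, and the extremal $r$-graphs are exactly those of Construction~\ref{con1}.
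\end{thm}

Together with Theorem~\ref{old2}, this gives $\EG_r(n,k)=f_r(n,k)$ for all $n\geq k\geq r+3$. Our method is not tied to $k=r+3$. It works for $5\leq k\leq 2r$ and yields a second result.

\begin{thm}\label{main2}
Let $5\leq k\leq 2r$, $t=\lfloor (k-1)/2\rfloor$ and $M=\binom{k-1}{r}+(k-1)(r-1)$. Let $\cH$ be a $2$-connected $n$-vertex $r$-graph without Berge cycles of length at least $k$. Then
\[ |\cH|\leq \frac{t(n-2)}{r-1}+M. \]
If in addition $k$ is odd, $k\leq 2r-3$ and $n\geq r^2(M+2)$, then $|\cH|\leq t(n-2)/(r-1)$.
\end{thm}

Sharpness follows from a slight variant of an example of Kostochka, Luo and McCourt~\cite{KLM}.

\begin{const}\label{con2}
Let $2\leq t\leq r-1$. Take two vertices $x,y$ and $s\geq2$ disjoint $(r-1)$-sets $B_1,\dots,B_s$ avoiding them. Inside each $B_i\cup\{x,y\}$ choose $t$ edges, two of which are $B_i\cup\{x\}$ and $B_i\cup\{y\}$.
\end{const}

This $r$-graph is $2$-connected and has $t(n-2)/(r-1)$ edges. A Berge cycle uses edges from at most two of the $s$ groups, so its length is at most $2t<k$. Hence for large $n\equiv 2\pmod{r-1}$ the first bound of Theorem~\ref{main2} is sharp up to the constant $M$, and the second is exact.

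For $t\geq 3$ we may also use groups consisting of an $r$-set $B$ with the three edges $B$, $B-b+x$ and $B-b'+y$, where $b\neq b'$ are in $B$. At most $r-2$ such groups are needed to reach any large $n$. So for $7\leq k\leq 2r$ the maximum is $tn/(r-1)+O_{k,r}(1)$ with no divisibility condition. We do not determine the best additive constant beyond the cases in Theorem~\ref{main2}.

The coefficient $t/(r-1)$ is always smaller than the one in~\eqref{KLbound}; for $k=r-1$ and large $r$ it is about half as large. For $k=2r+1$ the maximum is $rn+O_r(1)$. Here the upper bound is Theorem~\ref{old3} with $k=2r+2$, and the lower bound comes from all $r$-sets having at least $r-1$ vertices in a fixed $r$-set. So the best coefficient of $n$ is now known for all $k\geq5$ and $r\geq 3$.

In Section~\ref{sec:path} we bound the number of lines when all paths between two given nodes are short. In Section~\ref{sec:comp} we apply this to the components left by a longest cycle. Theorem~\ref{main1} is proved in Section~\ref{sec:main1} and Theorem~\ref{main2} in Section~\ref{sec:main2}. For graphs, this plan goes back to Bondy~\cite{Bondy} and Fan~\cite{Fan}. Incidence graphs were used for long Berge cycles in~\cite{KL,FKL3}, and Li and Luo~\cite{LL} compare edges with vertices in the components outside a longest Berge cycle in their work on paths. The proofs below use only standard facts about blocks and $2$-connected graphs.

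\section{Paths between two given nodes}\label{sec:path}

The next lemma is proved by growing a path from both ends along a rooted tree of blocks. Inductions of this kind are familiar for graphs; see for instance~\cite{BJ}.

\begin{lem}\label{le:path}
Let $\ell\geq1$ and $\delta\geq0$ be integers. Let $x,y$ be distinct nodes of a bipartite graph $G$ such that $G+xy$ is $2$-connected and every $x,y$-path of $G$ has at most $\ell$ interior lines. Let $T$ be the set of points in $\{x,y\}$, and put $S(E):=N(E)\cup T$ for a set $E$ of lines. Let $F$ be a set of at least two lines, different from $x$ and $y$, such that
\begin{itemize}
\item[\rm (a)] $|S(f)|\geq \ell+\delta+1$ for all $f\in F$, with equality only if $T\subseteq N(f)$;
\item[\rm (b)] $|S(\{f,f'\})|\geq \ell+\delta+2$ for all distinct $f,f'\in F$.
\end{itemize}
Call $f\in F$ {\bf tight} if equality holds in {\rm (a)}. Then
\[ |S(F)|\geq 1+|F|\Big(1+\frac{\delta}{\ell}\Big). \]
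If $x$ and $y$ are both points, or if no line is tight, then the first term $1$ can be replaced by $2$.
\end{lem}

\begin{proof}
A {\em frame} $Q$ is a pair of disjoint paths, $Q_1$ from $x$ to a node $u$ and $Q_2$ from $y$ to a node $v$. Either path may be a single node. Let $Z$ be the set of points of $Q$ other than $u$ and $v$, and put
\[ m:=\ell-|Z|,\qquad S_Q(E):=S(E)\setminus Z. \]
Let $G_Q$ be obtained from $G$ by deleting all nodes of $Q$ except $u$ and $v$. A line is {\em available} if it is an interior node of a $u,v$-path in $G_Q$. Exactly $|Z|$ lines of $Q$ are different from $x$ and $y$, so such a path has at most $m$ interior lines.

Put $\kappa:=1$ if $F$ has a tight line and one of $Q_1,Q_2$ consists of a single line. Otherwise put $\kappa:=2$. For another frame $Q'$ we write $Z',m',\kappa'$. If $Q'$ extends $Q$, then $Z'\supseteq Z$, $m'\leq m$ and $\kappa'\geq\kappa$.

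We show that for every frame $Q$ and every set $E\subseteq F$ of at least two available lines,
\begin{equation}\label{ind}
|S_Q(E)|\geq \kappa+|E|\Big(1+\frac{\delta}{m}\Big).
\end{equation}
The lemma is the case $u=x$, $v=y$, $E=F$; here all lines of $F$ are available because $G+xy$ is $2$-connected.

Choose a counterexample to~\eqref{ind} with $|E|$ smallest and, subject to this, with $Q$ largest. By (b) we have $|S_Q(E)|\geq m+\delta+2$, and therefore $|E|>m\geq 1$.

\medskip\noindent{\bf Step 1.} {\em Inequality~\eqref{ind} holds for $Q$ and $\{f\}$ whenever $f\in E$.}

By (a), $|S_Q(f)|\geq m+\delta+1$. This suffices unless $m=1$, $\kappa=2$, $f$ is tight and $Z\subseteq N(f)$. Suppose that all of these hold, and take $f'\in E\setminus\{f\}$. Complete $Q$ to an $x,y$-path $P$ through $f'$. This path avoids $f$ and has $\ell$ interior lines, so no $x,y$-path has more points than $P$. The $\ell+1$ points of $P$ are those of $Z$ and the two neighbors $q,q'$ of $f'$ on $P$, where $q$ is nearer to $x$.

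Let $p,p'$ be the neighbors of $f$ on a $u,v$-path through $f$ in $G_Q$, with $p$ nearer to $u$. Suppose $p\notin P$. Then $u$ is a line adjacent to $p$. Since $\kappa=2$ and $f$ is tight, $u$ is preceded on $Q_1$ by a point $z\in Z$. Replacing the edge $zu$ of $P$ by $z,f,p,u$ gains a point, a contradiction. So $p\in P$, and likewise $p'\in P$. Hence $\{p,p'\}=\{q,q'\}$, and $f$ is adjacent to every point of $P$.

By (b), one of $f,f'$ has a neighbor $o\notin P$. Suppose first that $f$ has one. Since $G+xy$ is $2$-connected, $G-f$ has a path $J$ from $o$ to a node $w\in P$ that meets $P$ only in $w$. Take a point $w^*$ at distance $1$ or $2$ from $w$ along $P$. Replace the part of $P$ between $w$ and $w^*$ by the path that follows $J$ from $w$ to $o$ and continues with $f,w^*$. This gains the point $o$ and loses none, a contradiction.

So $N(f)\subseteq P$ and $o\in N(f')$. Take a path $J$ in $G-f'$ from $o$ to a node $w\in P$ that meets $P$ only in $w$. It avoids $f$, as $N(f)\subseteq P$. By symmetry assume that $w$ comes before $f'$ on $P$. If $w=q$, replace the edge $qf'$ by $J$ and the edge $of'$. Otherwise let $w^+$ be the first point after $w$ on $P$. Follow $P$ from $x$ to $w$, follow $J$ to $o$, pass through $f'$ to $q$, follow $P$ backwards to $w^+$, pass through $f$ to $q'$, and follow $P$ to $y$. In both cases we get an $x,y$-path containing $o$ and all points of $P$. This contradiction completes Step~1.

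\medskip\noindent{\bf Step 2.} {\em Extending $Q$ or splitting $E$.}

By Step 1 and minimality, \eqref{ind} holds for $Q$ and every nonempty proper subset of $E$. By symmetry we may assume that $u$ is a line if $\kappa=1$.

Let $K$ be the component of $G_Q-u$ containing $v$. It contains $E$. The {\em root} of a block of $K$ is its node nearest to $v$. Each $f\in E$ is a non-root node of exactly one block $D(f)$.

\smallskip\noindent{\em Case 1: all $f\in E$ have the same block $D(f)=D$.} Let $w$ be the root of $D$. Take a $u,v$-path in $G_Q$ through a line of $E$, and let $u'$ be its first node in $D$. The path visits $w$ after $u'$. Extend $Q_1$ to $u'$ and $Q_2$ to $w$ along this path, obtaining a larger frame $Q'$. As $D$ is $2$-connected, each of its nodes lies on a $u',w$-path in $D$. So all lines of $E\setminus\{u'\}$ are available for $Q'$.

If $u'\notin E$, then \eqref{ind} holds for $Q'$ and $E$ by the choice of $Q$, and this implies \eqref{ind} for $Q$ and $E$. If $u'\in E$, then the point preceding $u'$ lies in $S(E)\cap(Z'\setminus Z)$. Hence $1\leq m'\leq m-1$ and $|E|-1\geq m\geq2$. Minimality gives
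\[ |S_Q(E)|\geq 1+|S_{Q'}(E\setminus\{u'\})|\geq \kappa+|E|+\frac{\delta(|E|-1)}{m-1}\geq \kappa+|E|+\frac{\delta|E|}{m}. \]
Both outcomes are contradictions.

\smallskip\noindent{\em Case 2: the blocks $D(f)$ are not all equal.} Among them choose a block $D$ farthest from $v$ in the block tree. Let $w$ be its root and let $L$ be the component of $K-w$ containing $D-w$. Put
\[ E_1:=E\cap L,\qquad E_2:=E\setminus(E_1\cup\{w\}). \]
Then $E_1=\{f\in E:D(f)=D\}$ is a nonempty proper subset of $E$, and
\begin{equation}\label{sep}
N(E_1)\setminus Z\subseteq L\cup\{u,w\},\qquad N(E_2)\cap L=\emptyset,\qquad T\setminus Z\subseteq\{u,v\}.
\end{equation}
Let $Q'$ be obtained by extending $Q_2$ along a $v,w$-path in $K$. This path avoids $L$, so the lines of $E_1$ are available for $Q'$.

Suppose $Z'=Z$. Then either $w=v$, or $v$ is a line and $w$ is a point. Thus $E=E_1\cup E_2$. By~\eqref{sep}, the sets $S_Q(E_1)$ and $S_Q(E_2)$ share only points of $\{u,w\}$, and there are at most $\kappa$ of these. Adding \eqref{ind} for $E_1$ and $E_2$ gives \eqref{ind} for $E$, a contradiction.

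So $Z'\neq Z$. Then $w\neq v$ and $1\leq m'\leq m-1$. Put $S_1:=S_Q(E_1)\setminus\{v\}$, so that $S_{Q'}(E_1)\subseteq S_1\subseteq L\cup\{u,w\}$. We claim that
\begin{equation}\label{extra}
|S_1|\geq \kappa+|E_1|+\frac{\delta(|E_1|+1)}{m}.
\end{equation}
If $|E_1|\geq m$, this follows from \eqref{ind} for $Q'$ and $E_1$, since $|E_1|/(m-1)\geq(|E_1|+1)/m$. If $|E_1|\leq m-1$, take $f\in E_1$. It is not adjacent to $v$, so either $v\notin S(f)$ or $f$ is not tight. In both cases $|S_1|\geq m+\delta+1$, which implies~\eqref{extra}.

If $E_2\neq\emptyset$, add \eqref{extra} to inequality \eqref{ind} for $E_2$. The sets $S_1$ and $S_Q(E_2)$ share at most $\kappa$ points, and at most $\kappa-1$ if $w\in E$. So we obtain \eqref{ind} for $E$. If $E_2=\emptyset$, then $E=E_1\cup\{w\}$. The point preceding $w$ on the extension of $Q_2$ lies in $S_Q(E)\setminus S_1$, and \eqref{extra} again gives \eqref{ind} for $E$. This final contradiction proves the lemma.
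\end{proof}

\section{The components outside a longest cycle}\label{sec:comp}

A set $F$ of lines in a bipartite graph is {\em $r$-simple} if its members have degree $r$ and pairwise distinct neighborhoods. Nothing is assumed about the other lines. If $C$ is a cycle and $R$ is a component of the graph left after deleting the nodes of $C$, then the {\em attachments} of $R$ are the nodes of $C$ with a neighbor in $R$. An {\em $R$-path} is a path between two distinct attachments whose interior is nonempty and lies in $R$.

\begin{lem}\label{le:comp}
Let $2\leq t\leq r-1$. Let $I$ be a $2$-connected bipartite graph with a longest cycle $C$ of length $2c$, where $c\leq 2t+1$. Suppose that a component $R$ of $I-V(C)$ has $b$ points and contains an $r$-simple set $F$ of $e\geq2$ lines of $I$. Then
\[ e\leq \frac{t}{r-1}\,b. \]
If $c\leq 2t$, then $e\leq\frac{t-1}{r-2}\,b$, unless $R$ has exactly two attachments, both are points, and some $R$-path has $t$ lines.
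\end{lem}

\begin{proof}
Put $\delta:=r-1-t$. The two bounds say that $b\geq e(1+\delta/t)$ and $b\geq e(1+\delta/(t-1))$, respectively. Let $A$ be the set of attachments, so $|A|\geq2$, and let $A_0$ be the set of points in $A$. For $z\in A$ put $\omega(z):=\min\{2,|N(z)\cap R|\}$. For distinct $z,z'\in A$ let $d(z,z')$ be the greatest length of an $R$-path between them.

For distinct $z,z',z''\in A$ we have
\begin{equation}\label{insert}
d(z',z)+d(z,z'')\geq d(z',z'')+2\omega(z).
\end{equation}
To see this, let $P$ be a longest $R$-path from $z'$ to $z''$. If $z$ has a neighbor in $R-V(P)$, then a path of length at least $2$ leads from $z$ through $R$ to the interior of $P$. Continuing it along $P$ in the two directions gives two $R$-paths of total length at least $|P|+4$. Otherwise, go along $P$ from $z'$ to the last neighbor of $z$ in $R$ and then to $z$, and go from $z$ to its first such neighbor and then along $P$ to $z''$. The total length is at least $|P|+2$. If the two neighbors differ, it is at least $|P|+4$, because $I$ is bipartite.

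An arc of $C$ between $z,z'\in A$ has length at least $d(z,z')$, since $C$ is longest. So the sum of $d$ over the cyclically consecutive pairs of $A$ is at most $2c$. Start with the two ends $z',z''$ of any $R$-path $P$, for which the cyclic sum is at least $2|P|$, and insert the other attachments one at a time. By~\eqref{insert},
\begin{equation}\label{cyc}
c\geq |P|+\sum_{z\in A\setminus\{z',z''\}}\omega(z).
\end{equation}

Below we build graphs $G$ from $R$ by splitting $A$ into nonempty sets $X,Y$ and replacing these sets by nodes $x,y$. In each case $G+xy$ is $2$-connected, because $R$ is connected and, for every $w\in R$, every component of $R-w$ has a neighbor in $A$.

\medskip\noindent{\bf Case 1:} $|A_0|\leq1$. Let $X=A_0$ if $A_0\neq\emptyset$, and otherwise let $X$ consist of one line of $A$. Then $Y:=A\setminus X$ consists of lines. Form $G$ from $R$ by adding $x$ adjacent to $N(X)\cap R$ and $y$ adjacent to $N(Y)\cap R$. By~\eqref{cyc}, every $x,y$-path has length at most $2t+1$, so it has at most $t$ interior lines. Since $t+\delta+1=r$, Lemma~\ref{le:path} applies with $\ell=t$. It gives $b+1\geq 1+e(1+\delta/t)$, as required.

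\medskip\noindent{\bf Case 2:} $|A_0|\geq2$. Let $A_1:=\{z\in A_0:\omega(z)=1\}$. Among the $R$-paths with an end in $A_1$, or among all $R$-paths if $A_1=\emptyset$, choose $P$ with the most interior points. Denote their number by $\ell-1$.

We have $\ell\geq 2$. Indeed, as $e\geq 2$, every line of $R$ has a neighbor in $R$, and by $2$-connectivity every point of $R$ is on an $R$-path. If $z\in A_1$ has the neighbor $f\in R$, take a point of $N(f)\cap R$ and a shortest path from it to $C$ in $I-f$. This yields an $R$-path from $z$ with an interior point.

If $i$ of the two ends of $P$ are lines, then $|P|=2\ell-i$, and at least $i$ points of $A_0$ are not ends of $P$. So~\eqref{cyc} gives $c\geq2\ell$, and hence $\ell\leq t$. It therefore suffices to prove
\begin{equation}\label{goal}
b\geq e\Big(1+\frac{\delta}{\ell}\Big).
\end{equation}

Put $a:=t-\ell+2\geq2$, so that $r-a=\ell+\delta-1$, and let $W:=\sum_{z\in A_0}\omega(z)$. If $A_1\neq\emptyset$, then \eqref{cyc} gives $c\geq 2\ell+W-3$. If $A_1=\emptyset$, it gives $c\geq 2\ell+W-4$, and $W$ is even. In both cases
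\begin{equation}\label{W}
W\leq 2a.
\end{equation}
For $f\in F$ write $\alpha(f):=N(f)\cap A$ and $\beta(f):=N(f)\cap R$. We next show that
\begin{equation}\label{twin}
\text{if $f,f'\in F$ are distinct and $\beta(f)=\beta(f')$, then $|\alpha(f)|\leq a-1$.}
\end{equation}

The sets $\alpha(f)$ and $\alpha(f')$ are distinct and have the same size $j$. Let $\Delta$ be their symmetric difference. It is enough to prove $c\geq 2\ell+2j-2$. Give each $z\in A$ the weight $|N(z)\cap\{f,f'\}|$, which is at most $\omega(z)$. The total weight is $2j$. If both ends of $P$ lie in $\Delta$, then \eqref{cyc} gives what we need.

Otherwise choose $s\in\alpha(f)\setminus\alpha(f')$ and $s'\in\alpha(f')\setminus\alpha(f)$ so that both ends of $P$ lie in $A^*:=(A\setminus\Delta)\cup\{s,s'\}$. Adding the edges $sf'$ and $s'f$ does not change $d$ on pairs from $A^*$. Indeed, if an $R$-path of length more than $2$ between nodes of $A^*$ uses a new edge, then exchanging $f$ and $f'$ turns it into one that uses only old edges. So within $A^*$, inequality \eqref{insert} holds with $\omega(s)$ and $\omega(s')$ replaced by $2$. Repeat the derivation of~\eqref{cyc}, inserting the nodes of $A^*$ first and giving $s$ and $s'$ weight $2$. The total weight is now $2j+2$. An end of $P$ costs at most $2$ in weight if it is a point, and $1$ in length if it is a line. Thus $c\geq 2\ell+(2j+2)-4$, which proves~\eqref{twin}.

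For a nonempty set $X\subseteq A_0$ with $Y:=A\setminus X\neq\emptyset$, define $G_X$ as follows. Add to $R$ a point $x$ adjacent to $N(X)\cap R$ and a point $y$ adjacent to $N(Y\cap A_0)\cap R$. For every point of $R$ adjacent to a line of $Y$, add a new line adjacent to this point and to $y$. Every $x,y$-path of $G_X$ corresponds to an $R$-path from $X$ to $Y$ with the same interior points. We will always take $X\subseteq A_1$ if $A_1\neq\emptyset$. Then every $x,y$-path of $G_X$ has at most $\ell$ lines.

\smallskip\noindent{\em Case 2.1: $|\alpha(f)|\leq a$ for all $f\in F$.} Call $f\in F$ {\em heavy} if $|\alpha(f)|=a$. We choose $X$ so that every heavy line has neighbors in both $X$ and $Y$. If $A_1=\emptyset$, then $|A_0|\leq a$ by~\eqref{W}, and any single point of $A_0$ will do. If $A_1\neq\emptyset$, then $|A_0\setminus A_1|<a$, so each heavy line has a neighbor in $A_1$, which is adjacent to no other line of $R$. Let $X$ consist of one such neighbor for each heavy line, or of any one point of $A_1$ if there is no heavy line.

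In $G_X$ we have $|S(f)|=|\beta(f)|+2\geq \ell+\delta+1$. Equality holds only for heavy lines, and these are adjacent to $x$ and $y$. So condition (a) of Lemma~\ref{le:path} holds, and (b) follows from~\eqref{twin}. The lemma gives $b+2\geq 2+e(1+\delta/\ell)$, which is~\eqref{goal}.

\smallskip\noindent{\em Case 2.2: $|\alpha(f_0)|>a$ for some $f_0\in F$.} By~\eqref{W}, $f_0$ has a neighbor $z\in A_1$. Every other $f\in F$ has $|\alpha(f)|\leq W-|\alpha(f_0)|\leq a-1$, that is, $|\beta(f)|\geq\ell+\delta$. In particular $b\geq\ell+\delta$, which gives \eqref{goal} if $e\leq \ell$.

Suppose $e>\ell$. In $G_{\{z\}}$ the only neighbor of $x$ is $f_0$. Apply Lemma~\ref{le:path} to $G_{\{z\}}-x$, with the ends $f_0$ and $y$, the parameter $\ell-1$, and the set $F\setminus\{f_0\}$. Each of these lines has $|S(f)|\geq(\ell-1)+\delta+2$, so (a) and (b) hold and no line is tight. Hence
\[ b+1\geq 2+(e-1)\Big(1+\frac{\delta}{\ell-1}\Big)\geq 1+e\Big(1+\frac\delta\ell\Big). \]
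This proves \eqref{goal} and the first bound.

\medskip
Now let $c\leq 2t$. Suppose first that $A$ contains a line and $|A_0|\leq2$. Form $G$ as in Case~1, with $X=A_0$ if $A_0\neq\emptyset$. Since $y$ is a line, every $x,y$-path has at most $t-1$ interior lines. At most two points have been identified, so in $G$ each line of $F$ has at least $r-1$ neighbors, and any two together have at least $r$. Lemma~\ref{le:path} with $\ell=t-1$ gives the second bound.

In all remaining situations we are in Case 2, and \eqref{goal} gives the second bound unless $\ell=t$. If $\ell=t$, then \eqref{cyc} yields $|A|\leq 2+i$, so $|A_0|\leq2$. Hence $A$ contains no line. So $A$ consists of two points, and $P$ has $t$ lines.
\end{proof}

\section{Proof of Theorem~\ref{main1}, the exact bound}\label{sec:main1}

We first show that large blocks are less efficient than cliques of order $r+2$.

\begin{lem}\label{le:block}
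Let $I$ be a $2$-connected bipartite graph with $n\geq r+3$ points in which every cycle has at most $r+2$ points. If $F$ is an $r$-simple set of lines, then $|F|<n-1+\binom{r+1}{2}$.
\end{lem}

\begin{proof}
Suppose not, so that $|F|\geq n+(r+2)(r-1)/2$. Let $C$ be any longest cycle, with $c$ points. A {\em chord} is a line of $F$ that is not on $C$ and has all its neighbors on $C$. Let $h$ be the number of chords.

Since $c\leq r+2\leq 2r-1$, Lemma~\ref{le:comp} applies with $t=r-1$. So a component of $I-V(C)$ with $b\geq1$ points contains at most $b$ lines of $F$. Therefore
\begin{equation}\label{chords}
n+\frac{(r+2)(r-1)}{2}\leq |F|\leq |F\cap V(C)|+h+(n-c)\leq n+h.
\end{equation}
In particular $\binom cr\geq h\geq r+2$, and so $c=r+2$.

There is a point outside $C$. Let $J$ be any path that joins two distinct nodes $z,z'$ of $C$, is otherwise disjoint from $C$, and has an interior point. Since $C$ is longest, both arcs of $C$ between $z$ and $z'$ have an interior point. Orient $C$, and let $w^+$ and $w^-$ denote the first point after and the last point before a node $w$.

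No chord $f$ is adjacent to both $z^+$ and $z'^+$. Otherwise we would get a longer cycle by following $J$ from $z$ to $z'$, going backwards on $C$ to $z^+$, passing through $f$ to $z'^+$, and going forwards to $z$. Likewise no chord is adjacent to both $z^-$ and $z'^-$. The pairs $\{z^+,z'^+\}$ and $\{z^-,z'^-\}$ are different, since otherwise each arc has just one interior point and $c\leq4$.

A chord is determined by the two points of $C$ that it misses, and these two points must meet both of our pairs. If the pairs were disjoint, we would have $h\leq4$. So they share a point $p\in\{z^+,z^-\}$. At most $r+1$ chords miss $p$, and at most one is adjacent to $p$. Thus $h\leq r+2$.

Now \eqref{chords} forces $r=3$ and $h=5$, and all lines of $C$ belong to $F$. Moreover, all four triples of points of $C$ that avoid $p$ are neighborhoods of chords, and $p$ is the only point of $C$ adjacent to exactly one chord. In particular $p$ does not depend on $J$.

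Let $g$ be the line opposite to $p$ on the $10$-cycle $C$, and write $N(g)=\{g^-,g^+,o\}$. Since $N(g)$ is not the neighborhood of a chord, either $o\notin C$ or $o=p$. If $o\notin C$, then by $2$-connectivity we may choose $J$ to start with $g,o$. This gives $p\in\{g^+,g^-\}$, a contradiction. If $o=p$, replace $g$ on $C$ by a chord adjacent to $g^-$ and $g^+$ but not to $p$. We obtain a longest cycle each of whose points is adjacent to at least two of its chords. This contradicts the previous paragraph, which applies to every longest cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Write $n-1=p(r+1)+q$ with $0\leq q\leq r$. Put $\lambda:=\binom{r+1}{2}$, and let $\eta:=1$ if $q=r$ and $\eta:=0$ otherwise. By~\eqref{fr},
\[ f_r(n,r+3)=n-1+p\lambda+\eta. \]
Construction~\ref{con1} gives the lower bound. For the upper bound, let $\cH$ be an $n$-vertex $r$-graph with no Berge cycle longer than $r+2$, and let $I(\cH)$ have $\gamma$ components.

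For a line $f$, let $\mu(f)$ be the number of blocks of $I(\cH)$ containing it. For a block $B$, let $n_B$ be its number of points and $e_B$ its number of lines with $\mu(f)=1$. These lines form an $r$-simple set in $B$. Counting the nodes of $I(\cH)$ block by block gives
\begin{equation}\label{count}
\sum_B(n_B-1)+\sum_f(\mu(f)-1)=n-\gamma.
\end{equation}
With $\varepsilon_B:=e_B-(n_B-1)$ we deduce
\begin{equation}\label{excess}
|\cH|\leq\sum_B e_B+\sum_f(\mu(f)-1)=n-\gamma+\sum_B\varepsilon_B.
\end{equation}
The bound $e_B\leq\binom{n_B}{r}$ and Lemma~\ref{le:block} give the following.
\begin{itemize}
\item If $n_B=1$, then $B$ is a bridge and $\varepsilon_B=0$.
\item If $2\leq n_B\leq r$, then $\varepsilon_B<0$.
\item If $n_B=r+1$, then $\varepsilon_B\leq1$. If $n_B=r+2$, then $\varepsilon_B\leq \lambda$. In both cases equality means that the $e_B$ lines form a complete $r$-graph on the points of $B$.
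\item If $n_B\geq r+3$, then $\varepsilon_B<\lambda$.
\end{itemize}
By~\eqref{count}, the number of blocks with $n_B\geq r+2$ is $p-d$ for some $d\geq0$, and the number of blocks with $n_B=r+1$ is at most $\lfloor(d(r+1)+q)/r\rfloor$. This last quantity equals $\eta$ if $d=0$, and is at most $7d/3<d\lambda$ if $d\geq1$. Hence $\sum_B\varepsilon_B\leq p\lambda+\eta$, and \eqref{excess} gives $|\cH|\leq f_r(n,r+3)$.

Suppose that equality holds. Then $\gamma=1$, $d=0$, and $\mu(f)\leq2$ for all $f$. Furthermore, $p$ blocks carry cliques of order $r+2$, another $\eta$ blocks carry cliques of order $r+1$, and all remaining blocks are bridges. So the edges with $\mu(f)=1$ form a clique forest with these cliques. By~\eqref{count}, there are no other edges if $q=r$, and there are exactly $q$ if $q<r$. Each of them lies in two blocks, so it is the union of two sets, each a single vertex or a nonempty subset of a clique. Since $\cH$ is connected, it is as in Construction~\ref{con1}.
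\end{proof}

\section{Proof of Theorem~\ref{main2}, the $2$-connected bound}\label{sec:main2}

\begin{proof}
Let $C$ be a longest cycle of $I:=I(\cH)$, with $c$ points. Then $2\leq c\leq k-1\leq 2t+1$ and $2\leq t\leq r-1$.

There are $c$ lines on $C$, and at most $\binom cr$ lines form one-node components of $I-V(C)$. Consider a component that has exactly one line and at least one point. That point has degree at least $2$, so it is adjacent to a line of $C$. Hence there are at most $c(r-2)$ such components. So far we have counted at most $M$ lines.

Every other line lies in a component with at least two lines, and these components contain at most $n-2$ points in total. Lemma~\ref{le:comp} now gives $|\cH|\leq t(n-2)/(r-1)+M$.

Next let $k=2t+1\leq 2r-3$ and $n\geq r^2(M+2)$. Then $c\leq2t$ and $t\leq r-2$. Suppose that every component with at least two lines satisfies the second bound of Lemma~\ref{le:comp}. Since
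\[ \frac{t}{r-1}-\frac{t-1}{r-2}=\frac{r-1-t}{(r-1)(r-2)}\geq\frac1{r^2}, \]
we get
\[ |\cH|\leq\frac{t-1}{r-2}\,n+M\leq\frac{tn}{r-1}-2\leq \frac{t(n-2)}{r-1}. \]

Otherwise some component $R$ has just two attachments, the points $x$ and $y$, and there is an $R$-path $P$ with $t$ lines. An $x,y$-path of $I$ that meets $R$ is an $R$-path, so by~\eqref{cyc} it has at most $t$ lines. An $x,y$-path that avoids $R$ forms a cycle with $P$, so it has at most $c-t\leq t$ lines. Thus Lemma~\ref{le:path} applies to $G=I$ and the set of all its lines, with $\ell=t$ and $\delta=r-1-t$. It gives $n\geq 2+|\cH|(r-1)/t$, as required.
\end{proof}

\end{document}
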